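\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\Lat}{\mathcal L}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Sph}{\mathbb S}
\newcommand{\unit}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Open}{\mathrm{Open}}
\newcommand{\Cpt}{\mathrm{Cpt}}
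\newcommand{\LC}{\mathrm{LC}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Ran}{\mathrm{Ran}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Coalg}{\mathrm{Coalg}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Fibre}{Fibre}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\fromzero}{\setcounter{subsection}{-1}\setcounter{equation}{-1}}
\newenvironment{items}{\begin{enumerate}\setcounter{enumi}{-1}}{\end{enumerate}}

\title{Nonabelian Verdier duality for factorisation algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{section}{-1}

\begin{abstract}
We extend the Verdier duality to factorisation algebras on an arbitrary locally compact Hausdorff space, without assuming local constancy or constructibility.
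For coefficients in spaces, compactly supported cohomology is an equivalence from sheaves satisfying a softness condition to factorisation algebras of connected spaces satisfying a normality condition.
Normality is automatic for nilpotent spaces, but not in general.
For coefficients in a complete filtered symmetric monoidal stable infinity category, a Koszul duality construction is an equivalence from all positive factorisation algebras to copositive factorisation coalgebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\fromzero

\subsection{Verdier duality and factorisation algebras}
Let $X$ be a locally compact Hausdorff space.
In its covariant form, the Verdier duality reads as follows.

\begin{theorem}[{Lurie \cite[Theorem 5.5.5.1]{ha}}]\label{thm:lurie}
Let $\A$ be a stable infinity category with small limits and colimits.
Then $F\mapsto\Gamma_c(-,F)$ is an equivalence from $\A$-valued sheaves on $X$ to $\A$-valued cosheaves on $X$.
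\end{theorem}

Nothing is assumed here about the sheaf, or about the local structure of $X$.
The known nonabelian counterparts, in which factorisation algebras replace cosheaves, are much narrower.
Lurie's nonabelian Poincar\'e duality \cite[Section 5.5.6]{ha} treats locally constant sheaves of $n$-connective based spaces on an $n$-manifold.
Matsuoka \cite{matsuoka} found the counterpart for a filtered stable category with a tensor product: on a manifold, the Koszul duality is an equivalence between positive locally constant algebras and copositive locally constant coalgebras.
Ayala and Francis \cite{pkd,zero} obtained related theorems for locally constant algebras, and with Tanaka \cite{aft} they extended Lurie's theorem to constructible coefficients on stratified spaces.

These results are built from a local theory of disk algebras, by cutting the space along collars.
A general factorisation algebra has no such local model, and the algebras of quantum field theory \cite{cg} are seldom locally constant.
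Our purpose is to prove nonabelian Verdier theorems which, like Theorem \ref{thm:lurie}, need neither local constancy nor any hypothesis on $X$.

\subsection{The Verdier theorem for algebras of spaces}
We call a sheaf $F$ of based spaces \textbf{$1$-soft} if the restriction map $F(K)\to F(L)$ has connected fibres for all compact sets $L\subset K$.
We call a factorisation algebra $A$ of connected spaces \textbf{normal} if, for all open sets $V\subset U$, the group $\pi_1A(V)$ has normal image in $\pi_1A(U)$ and acts trivially on $\pi_n(A(U),A(V))$ for $n\ge2$.

\begin{theorem}[Theorem \ref{thm:unstable}]\label{thm:intro-unstable}
For every locally compact Hausdorff space $X$, the functor $F\mapsto\Gamma_c(-,F)$ is an equivalence from $1$-soft sheaves of based spaces on $X$ to normal factorisation algebras of connected spaces on $X$.
Every factorisation algebra of nilpotent spaces is normal.
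\end{theorem}

This is at once a Poincar\'e duality theorem and a recognition principle.
On a space of dimension $n$, \emph{any} sheaf with $n$-connected stalks gives a factorisation algebra (Corollary \ref{cor:dimension}).
Conversely, \emph{any} factorisation algebra of simply connected spaces is the compactly supported cohomology of a sheaf, and the sheaf is unique if we require it to be $1$-soft.

Normality cannot be dropped.
The classifying spaces of the groups of compactly supported homeomorphisms form a factorisation algebra on the line which is not normal (Example \ref{ex:homeo}).
What remains true without normality is a statement about homology, of the kind familiar from the Mather--Thurston theorem (Proposition \ref{prop:homology-fibre}, Corollary \ref{cor:plus}).

\subsection{The Koszul duality without local constancy}
Let $\A$ be a complete filtered symmetric monoidal stable infinity category (Section \ref{sec:filtered}).
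Spectra and chain complexes, filtered by connectivity, are examples, and so are graded or filtered objects.
An augmented factorisation algebra $A$ is \emph{positive} if its augmentation ideal takes values in $\A_{\ge1}$.

We extend $A$ from open sets to locally closed sets $Z$, obtaining objects $\int_ZA$.
The Koszul dual is the contravariant functor $A^+(K)=\int_KA$ of the \emph{compact} sets $K$.
Compact sets are the right domain for a coalgebra, since passing to open sets requires limits which the tensor product does not preserve.
We define \emph{copositive factorisation coalgebras} by a continuity condition and an estimate on cubes of compact sets (Definition \ref{def:coalgebra}).
The mirror images of these two conditions characterise positive factorisation algebras.

\begin{theorem}[Theorem \ref{thm:stable}]\label{thm:intro-stable}
For every locally compact Hausdorff space $X$, the functor
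\[
(\;)^+\colon\Alg_X(\A)_+\longrightarrow\Coalg_X(\A)_+
\]
from positive factorisation algebras to copositive factorisation coalgebras is an equivalence.
The coalgebra $A^+$ determines a sheaf $G$ on the spaces $\Ran_{\le k}X$ of subsets with at most $k$ points, and
\[
A^+(K)\simeq\lim_k\Gamma(\Ran_{\le k}K,G),\qquad
A(U)\simeq\lim_k\Gamma_c(\Ran_{\le k}U,G).
\]
\end{theorem}

As an application, for any sheaf $\mathfrak g$ of dg Lie algebras, the enveloping factorisation algebra $C_\bullet(\Gamma_c(U,\mathfrak g))$ is Koszul dual to $C_\bullet(\mathfrak g(K))$ (Theorem \ref{thm:lie}).
Matsuoka treated the locally constant case.
The general case includes the local Lie algebras of field theory.

\begin{remark}
We owe several ideas to earlier work.
The use of collapse maps and Kan extension is due to Ayala and Francis \cite{zero}, and the filtered setting is modelled on \cite{matsuoka}.
That the Koszul duality of $E_n$-algebras is a Verdier duality on the Ran space is an idea of Francis and Lurie; see \cite{fg}.
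It has been developed for constructible cosheaves by Knudsen \cite{knudsen}, and in algebraic geometry in \cite{gaitsgory,ho,hk}.
Factorisation algebras are viewed as cosheaves on the Ran space in \cite[Section 5.5.4]{ha} and \cite{ginot}.
Our estimates on cubes follow Goodwillie \cite{goodwillie} and Weiss \cite{weiss}.
The descent statement in Theorem \ref{thm:intro-unstable} is a relative of Thurston's fragmentation \cite{thurston}, which Nariman \cite{nariman} related to the nonabelian Poincar\'e duality on manifolds.
\end{remark}

\begin{remark}
On an $n$-manifold, Lurie's theorem needs only $(n-1)$-connected stalks, and we do not recover this borderline case.
Softness alone does not suffice without local constancy (Example \ref{ex:functions}).
For a locally constant algebra, our $A^+(\overline U)$ plays the role of the compactly supported homology $\int_U^cA$ of \cite{matsuoka}.
We neither use nor prove a comparison between the two constructions.
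\end{remark}

\subsection{Outline}
\textbf{Section \ref{sec:conventions}} fixes conventions.
In \textbf{Section \ref{sec:lc}}, we define homology and compactly supported cohomology of locally closed sets.
In \textbf{Section \ref{sec:spaces}}, we prove Theorem \ref{thm:intro-unstable}.
In \textbf{Section \ref{sec:hyperspace}}, we describe cosheaves on the space of compact subsets of $X$ in two ways, through open and through compact subsets of $X$.
In \textbf{Section \ref{sec:koszul}}, we add the monoidal structures and prove Theorem \ref{thm:intro-stable}.

\section{Terminology, notations and conventions}\label{sec:conventions}\fromzero

\subsection{Category theory}
Categorical terms have their infinity categorical meaning.
Connected spaces are non-empty.

A \textbf{valuation} on a lattice of sets is a presheaf $G$ with $G(\varnothing)=*$ which takes each union $N\cup N'$ to $G(N)\times_{G(N\cap N')}G(N')$.
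Thus it is a sheaf for finite covers.
A valuation on a lattice of compact sets is \textbf{continuous} if it takes codirected intersections to colimits.
Sheaves on a locally compact Hausdorff space are the same as continuous valuations on its compact subsets, provided that filtered colimits in the target are left exact \cite[Theorem 7.3.4.9]{htt}.
We use this identification throughout.
We also use that sheaves can be computed on any basis which is closed under binary intersections \cite[Lemma C.3]{hoyois}.

\subsection{Symmetric monoidal structure}
As in \cite{matsuoka}, a \textbf{partial symmetric monoidal category} $\D$ is a functor $S_+\mapsto\D^{(S)}$ from the category $\Fin_*$ of based finite sets to categories, whose Segal maps $\D^{(S)}\to\D^S$ are fully faithful.
A symmetric monoidal functor is a natural transformation.
We write $\D^\otimes\to\Fin_*$ for the associated coCartesian fibration.

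Let $\mathcal O\to\Fin_*$ have coCartesian lifts of inert maps, and let $\A$ be symmetric monoidal.
The functors $\mathcal O\to\A^\otimes$ over $\Fin_*$ which preserve inert maps have the following two descriptions.
\begin{itemize}
\item[(E)] They are the symmetric monoidal functors on the \emph{envelope} of $\mathcal O$. The $S$-th category of the envelope consists of objects of $\mathcal O$ with an active map from their image to $S_+$.
\item[(C)] If $\A$ is Cartesian, they are the functors $\mathcal O\to\A$ which take each object to the product of the values on its components.
\end{itemize}
These are \cite[Propositions 2.2.4.9, 2.4.1.7]{ha}, whose proofs use only the inert lifts in $\mathcal O$; see also \cite[Section 2]{bhs}.

\subsection{Factorisation algebras}
Open and locally closed subsets of $X$ are always taken to have compact closure.
This loses nothing, since factorisation algebras preserve directed unions.
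The posets $\Open$ of open sets and $\Cpt$ of compact sets are partial symmetric monoidal under disjoint union.

A \textbf{prealgebra} is a symmetric monoidal functor $A\colon\Open\to\A$, and an \textbf{augmentation} is a monoidal transformation $A\to\unit$.
Augmented \textbf{precoalgebras} are defined in the same way, with $\Cpt$ and $\A^\op$ in place of $\Open$ and $\A$.

A \textbf{Weiss cover} of $U$ is a collection $\U$ of open subsets of $U$, closed under passage to open subsets, such that every finite subset of $U$ lies in a member.
A functor $A$ is a \textbf{Weiss cosheaf} if $\colim_{W\in\U}A(W)\to A(U)$ is an equivalence for every Weiss cover.
A \textbf{factorisation algebra} is a prealgebra which is a Weiss cosheaf.
These are the multiplicative factorisation algebras of \cite{cg}.

\subsection{Filtered categories}\label{sec:filtered}
By a \textbf{complete filtered} category we mean a presentable stable symmetric monoidal category $\A$, whose multiplication preserves colimits in each variable, with a decreasing sequence of full subcategories $\A_{\ge r}$, $r\in\mathbb Z$, such that:
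\begin{items}
\item each $\A_{\ge r}$ is closed under colimits and extensions;
\item $\unit\in\A_{\ge0}$ and $\A_{\ge r}\otimes\A_{\ge s}\subset\A_{\ge r+s}$;
\item only the zero object belongs to every $\A_{\ge r}$;
\item for some $d\ge0$, the limit of every tower in $\A_{\ge r}$ lies in $\A_{\ge r-d}$.
\end{items}
Spectra and chain complexes, filtered by connectivity, are examples with $d=1$.
Graded objects, objects with a complete decreasing filtration, and objects with an increasing filtration indexed by $\mathbb N$ give examples with $d=0$.
In the last case, $\A_{\ge r}$ consists of the objects which vanish below stage $r$.

\section{Homology of locally closed sets}\label{sec:lc}\fromzero

\subsection{Collapse maps}
Let $\LC$ be the category whose objects are the locally closed subsets of $X$, and in which a map $Z\to Z'$ is a subset of $Z\cap Z'$ which is closed in $Z$ and open in $Z'$.
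Composition is intersection, and $\varnothing$ is a zero object.
Every map is a collapse onto a closed subset followed by an open inclusion.
We let $\LC^{(S)}$ consist of the $S$-tuples which have pairwise disjoint open neighbourhoods.
The union makes $\LC$ partial symmetric monoidal.

Let $\T$ be $\Open$ or $\Cpt$.
We denote by $\T_*$ the partial symmetric monoidal category with the same objects, in which a map $T\to T'$ is an open and closed subset of $T$ contained in $T'$.
The full subcategories of $\LC$ on the open and on the compact sets are $\Open_*$ and $\Cpt_*^\op$.

\begin{lemma}\label{lem:augmentation}
Let $\A$ be a symmetric monoidal category.
\begin{items}
\item Augmented symmetric monoidal functors $\T\to\A$ are the same as symmetric monoidal functors $\T_*\to\A$.
\item If $\A$ is Cartesian, they are also the same as functors $\T_*\to\A$ which take finite disjoint unions to products.
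\end{items}
\end{lemma}

\begin{proof}
An object of $\T^\otimes$ is a finite disjoint family $(T_i)$.
A map is a based map $f$ of index sets such that $T_i\subset T'_{f(i)}$ unless $f$ discards $i$.
The union gives a functor $u\colon\T^\otimes\to\T_*$.
We claim that $u$ is the localisation at the \emph{merging} maps, by which we mean the coCartesian lifts of active maps.

The partitions of $T$ into non-empty members of $\T$ form a codirected poset of merging maps.
A given map $T\to u(g)$ comes from a unique map of families for every sufficiently fine partition.
So the poset is coinitial in the category of families under $T$.
If a functor inverts merging maps, then its right Kan extension along $u$ therefore takes at $T$ the common value on the partitions of $T$.
The claim follows, and the same argument applies to $S$-tuples of families.
With (C), this proves (1).

For (0), note that $\varnothing$ is both the unit and a terminal object of $\T_*$, so a symmetric monoidal functor on $\T_*$ has a unique augmentation.
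Replacing $\A$ by $\A_{/\unit}$, we may assume that $\unit$ is terminal.
Define $\T^\dagger\to\Fin_*$ like $\T^\otimes$, but allow some members of a family to be a symbol $\dagger$.
This symbol counts as containing everything, as contained only in itself, and as disjoint from everything.
Discarding the symbols is the universal map from a family to $\T^\otimes$.
Hence the inert-preserving functors on $\T^\dagger$ with value $\unit$ at $\dagger$ are exactly the relative right Kan extensions of those on $\T^\otimes$.
The two kinds are equivalent by \cite[Proposition 4.3.2.15]{htt}.

Now apply (E) to $\T^\dagger$.
In the $S$-th category of its envelope, the objects with exactly one $\dagger$ over each element of $S$ form a reflective subcategory.
This is the category of $S$-tuples of families considered above, since sending a member to $\dagger$ amounts to discarding it.
So the union is a levelwise localisation from the envelope to $\T_*$.
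A symmetric monoidal functor inverts the maps in question exactly when it has value $\unit$ at $\dagger$ and takes disjoint unions to tensor products.
\end{proof}

\begin{definition}
For an augmented prealgebra $A$, we denote by $Z\mapsto\int_ZA$ its left Kan extension along $\Open_*\subset\LC$.
The \textbf{Koszul dual} $A^+$ is the restriction of this functor to the compact sets.
\end{definition}

\subsection{Compactly supported cohomology}
Let $F$ be a valuation on $\Cpt$ with values in a pointed category with limits.
For $Z\in\LC$, the functor $\Hom(Z,-)$ is a presheaf of based sets on $\Cpt$.
We put
\[
\Gamma_c(Z,F)=\Map_*(\Hom(Z,-),F).
\]

\begin{lemma}\label{lem:gamma}
For compact sets $L\subset K$, we have $\Gamma_c(K-L,F)=\Fibre[F(K)\to F(L)]$.
If $Z'$ is closed in $Z$, then
\[
\Gamma_c(Z-Z',F)\longrightarrow\Gamma_c(Z,F)\longrightarrow\Gamma_c(Z',F)
\]
is a fibre sequence.
The functor $\Gamma_c$ identifies valuations with those functors $H$ on $\LC$ which restrict to a valuation on $\Cpt$ and take each $K-L\to K\to L$ to a fibre sequence.
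\end{lemma}

\begin{proof}
Write $h$ for representable presheaves on $\Cpt$, and put $Z=K-L$.
The map $h_K/h_L\to\Hom(Z,-)$ which sends $K'\subset K$ to $K'\cap Z$ is injective.
A section $W\in\Hom(Z,K')$ lies in its image on each member of the cover $K'=\overline W\cup(K'-W)$.
So the map induces an equivalence on $\Map_*(-,F)$.
This proves the formula.
The fibre sequence follows by applying it to $L\subset L\cup Z'\subset K$.

For any $H$ with $H(\varnothing)=*$, there is a tautological natural map $H(Z)\to\Gamma_c(Z,H|_{\Cpt})$.
By the formula, it is an equivalence under the stated conditions.
\end{proof}

\subsection{A criterion for Weiss descent}
The following is a form of Weiss's argument that polynomial functors satisfy descent \cite{weiss}.
For sets $C_1,\dots,C_m$ and $I\subset\{1,\dots,m\}$, we write $C_I=\bigcup_{i\in I}C_i$.

\begin{lemma}\label{lem:weiss}
Let $\mathcal C$ be a class of compact sets containing a neighbourhood basis of every point.
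Let $A$ be a functor from $\Open$ to spaces which preserves directed unions.
Suppose that
\begin{equation}\label{eq:cube}
\colim_{I\ne\varnothing}A(U-C_I)\longrightarrow A(U)
\end{equation}
is $(m-1)$-connected for all $U$, all $m\ge2$ and all pairwise disjoint $C_1,\dots,C_m\in\mathcal C$.
Then $A$ is a Weiss cosheaf.
\end{lemma}

\begin{proof}
Let $\U$ be a Weiss cover of $U_0$, and put $A'(U)=\colim_{W\in\U}A(U\cap W)$.
Then $A'$ satisfies the same hypotheses as $A$, and $A'(U)\to A(U)$ is an equivalence for $U\in\U$.
It suffices to show that this map is $(m-1)$-connected for every $m$ and every $U$ with $\overline U\subset U_0$.

Cover $\overline U$ by finitely many sets $C_j\in\mathcal C$.
The \emph{star} of $C_j$ is the union of the members of the cover which meet it.
By the Lebesgue lemma for the cover of $\overline U{}^{m-1}$ by the sets $W^{m-1}$, $W\in\U$, we can arrange that any union of $m-1$ stars lies in a member of $\U$.

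We prove the estimate for all open $U'\subset U$, by induction on the number of $C_j$ which meet $U'$.
If no $m$ of these are pairwise disjoint, then the stars of a maximal disjoint family of them cover $U'$, so $U'\in\U$.
Otherwise let $C_1,\dots,C_m$ be disjoint and meet $U'$.
By induction, $A'\to A$ is $(m-1)$-connected on each $U'-C_I$ with $I\ne\varnothing$.
Comparing the maps \eqref{eq:cube} for $A'$ and for $A$ gives the estimate for $U'$.
\end{proof}

\section{Verdier duality for factorisation algebras of spaces}\label{sec:spaces}\fromzero

In this section, $A$ is a factorisation algebra of connected spaces, for the Cartesian product.
By Lemma \ref{lem:augmentation}, it is a functor on $\Open_*$, and its values are based by the maps from $A(\varnothing)=*$.

\subsection{The homology fibration}
Let $Z$ be closed in an open set $U$, and put $V=U-Z$.
Let $\N=\N(U,Z)$ be the category of open neighbourhoods of $Z$ in $U$, with those maps of $\Open_*$ which are given by subsets containing $Z$.
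The objects of $\N$ collapse compatibly onto $Z$.

\begin{lemma}\label{lem:neighbourhoods}
The category $\N$ is cofiltered, and
\[
\colim_{U'\in\N}A(U')\simeq\int_ZA,\qquad\colim_{U'\in\N}A(U'\cap V)\simeq*.
\]
In particular, $\int_ZA$ is connected.
\end{lemma}

\begin{proof}
Weiss covers generate a Grothendieck topology on $\Open_*$, since they are stable under pullback along its maps.
The \emph{stalk} of a presheaf $E$ at a finite set $x\subset X$ is $\colim_{O\supset x}E(O)$.
A map which is an equivalence on all stalks becomes $\infty$-connective after sheafification.
For a truncated space $P$, the presheaf $\Map(A(-),P)$ is a truncated sheaf, so it is local for such maps.
Hence the colimit-preserving extension of $A$ to presheaves inverts stalkwise equivalences.
Thus it suffices to show that
\[
\colim_{\N}\Hom(-,U')\longrightarrow\Hom(-,Z),\qquad
\colim_{\N}\Hom(-,U'\cap V)\longrightarrow*
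\]
are stalkwise equivalences.

The stalk of $\Hom(-,Z)$ at $x$ is the set of subsets $w$ of $x\cap Z$.
The fibre of the first map over $w$ is the classifying space of the category of pairs $(U',y)$, where $U'\in\N$, $y\subset x\cap U'$ and $y\cap Z=w$.
The stalk of the source of the second map is the same space for $w=\varnothing$.

This category is cofiltered.
Indeed, consider the pairs
\[
\Bigl(O_Z\sqcup\bigsqcup_{s\in x\cap V}O_s,\ w\cup(x\cap V)\Bigr),
\]
where $O_Z$ and the $O_s$ are disjoint neighbourhoods of $Z$ and of the points $s$.
When the neighbourhoods are small enough, such a pair maps to any given object.
Two maps from it to that object agree after the neighbourhoods are shrunk further.
The case $x=\varnothing$ shows that $\N$ is cofiltered.
\end{proof}

\begin{proposition}\label{prop:homology-fibre}
The map $A(V)\to\Phi:=\Fibre[A(U)\to\int_ZA]$ is an isomorphism on integral homology.
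\end{proposition}

\begin{proof}
For $U'\in\N$, let $\Phi(U')$ be the fibre of $A(U')\to\int_ZA$.
The composite $U'\cap V\to U'\to Z$ is the zero map, so we have a natural map $A(U'\cap V)\to\Phi(U')$.
Let $E(U')$ be the cofibre of its image under $\Sigma^\infty_+$.
Colimits of spaces are universal, so Lemma \ref{lem:neighbourhoods} gives
\[
\colim_{\N(U',Z)}E=0\qquad\text{for every }U'\in\N.
\]

Suppose that all values of $E$ are $c$-connective, as they are for $c=0$.
Let $U'=U_0\sqcup U_1$ with $Z\subset U_0$.
Then $\Phi(U')=\Phi(U_0)\times A(U_1)$, so $E(U')=E(U_0)\otimes\Sigma^\infty_+A(U_1)$.
Since $A(U_1)$ is connected, the collapse $E(U')\to E(U_0)$ is an isomorphism on $\pi_c$.
It is therefore inverse on $\pi_c$ to the inclusion.

It follows that, for $U'\in\N$, the maps $\pi_cE(U'')\to\pi_cE(U')$ induced by inclusions form a cocone on the whole of $\N(U',Z)$.
So the identity of $\pi_cE(U')$ factors through $\colim\pi_cE=\pi_c\colim E=0$.
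Thus all values of $E$ are $(c+1)$-connective, and $E=0$ by induction.
\end{proof}

\begin{proposition}\label{prop:normal}
The algebra $A$ is normal if and only if
\[
A(V)\longrightarrow A(U)\longrightarrow\int_{U-V}A
\]
is a fibre sequence for all open $V\subset U$.
This is the case if the values of $A$ are nilpotent.
\end{proposition}

\begin{proof}
The inclusion of the fibre of a fibration satisfies the conditions for normality.
For the converse, suppose that $A$ is normal.
We show that $j\colon A(V)\to\Phi$ is an equivalence.
The space $\Phi$ is connected by Proposition \ref{prop:homology-fibre}.

Let $P$ be the image of $\pi_1A(V)$ in $\pi_1A(U)$.
The maps $\pi_1A(U')\to\pi_1A(U)/P$ form a cocone on $\N$, since the discarded parts lie in $V$.
By Lemma \ref{lem:neighbourhoods} and the van Kampen theorem, the quotient map factors through $\pi_1\int_ZA$.
So the image of $\pi_1\Phi$ in $\pi_1A(U)$ is $P$.
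The kernel of $\pi_1\Phi\to\pi_1A(U)$ is central.
Hence the image of $\pi_1(j)$ is normal with abelian quotient.
As $j$ is surjective on $H_1$, it is surjective on $\pi_1$.

Suppose that $j$ is $(n-1)$-connected, where $n\ge2$, and put $M=\pi_n(\Phi,A(V))$.
By the relative Hurewicz theorem and Proposition \ref{prop:homology-fibre}, the coinvariants of $M$ under $\pi_1A(V)$ vanish.
In the exact sequence
\[
\pi_{n+1}(A(U),\Phi)\longrightarrow M\longrightarrow\pi_n(A(U),A(V)),
\]
the group $\pi_1A(V)$ acts trivially on both ends.
So the second map is zero.
Then the action on $M$ is trivial, so $M=0$.
Thus $j$ is an equivalence.

Finally, suppose that the values of $A$ are nilpotent.
A connected fibre of a map from a nilpotent space is nilpotent \cite[Theorem II.2.2]{hmr}, and a homology equivalence of nilpotent spaces is an equivalence \cite{dror}.
So $j$ is again an equivalence.
\end{proof}

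\subsection{The duality theorem}
By Lemma \ref{lem:gamma}, a sheaf $F$ is $1$-soft exactly when $\Gamma_c(Z,F)$ is connected for every locally closed $Z$.

\begin{theorem}\label{thm:unstable}
The functor $F\mapsto\Gamma_c(-,F)$ is an equivalence from $1$-soft sheaves of based spaces on $X$ to normal factorisation algebras of connected spaces on $X$.
Its inverse is $A\mapsto A^+$.
\end{theorem}

\begin{proof}
Let $F$ be $1$-soft.
The functor $\Gamma_c(-,F)$ takes a disjoint union $Z\sqcup Z'$ to the product, because the fibre sequence of $Z\to Z\sqcup Z'\to Z'$ has a connected base and is split by the collapse onto $Z$.
So its restriction $A$ to $\Open_*$ is a prealgebra.
It preserves directed unions, because $F$ is continuous.

Let $C_1,\dots,C_m$ be disjoint compact sets.
The fibre of $A(U-C_I)\to A(U)$ is $\prod_{i\in I}\Omega\Gamma_c(U\cap C_i,F)$, and the maps between these fibres are the projections.
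So the fibre of \eqref{eq:cube} is a join of $m$ non-empty spaces, which is $(m-2)$-connected.
By Lemma \ref{lem:weiss}, $A$ is a factorisation algebra.
It is normal, since $A(V)$ is the fibre of $A(U)\to\Gamma_c(U-V,F)$.

For $Z=U-V$, the counit $\int_ZA\to\Gamma_c(Z,F)$ is a map of connected spaces under $A(U)$.
By Proposition \ref{prop:normal}, it induces an equivalence on the fibres of the maps from $A(U)$.
So it is an equivalence, and $\Gamma_c(-,F)$ is the left Kan extension of $A$.
With Lemma \ref{lem:gamma}, this shows that our functor is fully faithful and that $F=A^+$.

Conversely, let $A$ be normal, and put $H(Z)=\int_ZA$.
Let $L\subset K$ be compact subsets of an open set $O$.
In the square
\[
\begin{array}{ccc}
A(O-L)&\longrightarrow&A(O)\\
\downarrow&&\downarrow\\
H(K-L)&\longrightarrow&H(K),
\end{array}
\]
both vertical fibres are $A(O-K)$ and both bases are connected.
So the square is Cartesian.
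The pullback of $\Fibre[H(K)\to H(L)]$ to $A(O)$ is also $A(O-L)$.
As $A(O)\to H(K)$ is surjective on $\pi_0$, it follows that $H(K-L)\to H(K)\to H(L)$ is a fibre sequence.

For compact $K$ and $K'$, the maps $H(K\cup K')\to H(K')$ and $H(K)\to H(K\cap K')$ now have the same fibre $H(K-K')$, and connected bases.
So $H|_{\Cpt}$ is a valuation.
It is continuous, by the fibre sequences $A(O-K)\to A(O)\to H(K)$ and the fact that $A$ preserves directed unions.
Thus $A^+$ is a $1$-soft sheaf, and $H=\Gamma_c(-,A^+)$ by Lemma \ref{lem:gamma}.
\end{proof}

\subsection{Consequences and examples}

\begin{corollary}\label{cor:dimension}
Suppose that the compact subsets of $X$ have covering dimension at most $n$.
Then every sheaf $F$ of based spaces with $n$-connected stalks is $1$-soft.
In particular, $\Gamma_c(-,F)$ is a factorisation algebra, and it determines $F$ among such sheaves.
\end{corollary}

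\begin{proof}
The space $\Gamma_c(K-L,F)$ is the space of sections over $K$ of a sheaf with $n$-connected stalks.
It is connected by \cite[Lemma 7.2.1.7, Theorem 7.2.3.6]{htt}.
\end{proof}

\begin{corollary}\label{cor:plus}
Let $A$ be a prealgebra of connected spaces with perfect fundamental groups, such that $\Sigma^\infty_+A$ is a Weiss cosheaf.
Then there is a $1$-soft sheaf $F$, and a map of prealgebras $A\to\Gamma_c(-,F)$ which is the plus construction on every open set.
\end{corollary}

\begin{proof}
The plus construction is functorial and preserves finite products.
So it turns $A$ into a prealgebra of simply connected spaces.
The colimit of these spaces over a Weiss cover is simply connected and has the correct homology.
So the new prealgebra is a factorisation algebra, and Theorem \ref{thm:unstable} applies to it.
\end{proof}

\begin{example}\label{ex:functions}
Regard the sheaf of continuous real functions on $\mathbb R$ as a sheaf of based sets.
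Its restriction maps between compact sets are surjective.
However, its compactly supported sections do not form a Weiss cosheaf, since a non-zero function is not supported in open sets of arbitrarily small measure.
\end{example}

\begin{example}\label{ex:homeo}
Let $X=\mathbb R$, and let $G(U)$ be the discrete group of compactly supported homeomorphisms of $U$.
The prealgebra $BG$ is not normal, since $G((0,1))$ is not normal in $G((0,2))$.
We show that it is a factorisation algebra, by applying Lemma \ref{lem:weiss} to compact intervals $C_1<\dots<C_m$.

The fibre of \eqref{eq:cube} is the simplicial complex $K_m(U)$ whose simplices are the germs along $U\cap C_I$ of elements of $G(U)$, for $I\ne\varnothing$.
We claim that it is $(m-2)$-connected; for $m=1$, this says that it is non-empty.
The complex $K_m(U)$ is obtained from $K_{m-1}(U)$ by coning off the links of the germs along $C_m$.
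Each link is isomorphic to $K_{m-1}(U-C_m)$.
By induction, the pair $(K_m(U),K_{m-1}(U))$ is $(m-2)$-connected.

It remains to see that every finite subcomplex of $K_{m-1}(U)$ lies in a link.
Represent its simplices by finitely many $g_\alpha\in G(U)$, and let $c$ be the left end of $C_m$.
If $c\notin U$, then we may take the $g_\alpha$ to be the identity to the right of $c$, and use the link of the identity germ.
Otherwise, we may take them to be the identity to the right of the component of $c$.
Choose $h\in G(U)$ which is the identity near $C_1,\dots,C_{m-1}$ and moves $c$ beyond their supports.
The elements $g_\alpha h$ show that the subcomplex lies in the link of the germ of $h$.
\end{example}

\section{Cosheaves on the hyperspace}\label{sec:hyperspace}\fromzero

From now on, $\A$ is a complete filtered category.
In this section we ignore monoidal structures on functors.
To restore them later, we work with several variables.

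\subsection{Positive cosheaves}
Fix a finite set $S$, and regard an object of $\LC^{(S)}$ as a subset of $Y=X\times S$.
We call such subsets \textbf{admissible}.
Throughout this section, $\LC$, $\Open$ and $\Cpt$ stand for $\LC^{(S)}$, $\Open^{(S)}$ and $\Cpt^{(S)}$.

Let $\Hy=\Hy^{(S)}$ be the space of admissible compact subsets of $Y$, including $\varnothing$, with the Vietoris topology.
It is locally compact Hausdorff.
Let $R\subset\Hy$ be the subspace of finite sets, $R_k$ the closed subspace of sets with at most $k$ points, and $\Hy_{\ge k}$ the open subspace of sets with at least $k$ points.
For admissible $Z$, put
\[
\square Z=\{C\in\Hy\mid C\subset Z\}.
\]
This set is locally closed.
It is open if $Z$ is open, and compact if $Z$ is compact.

For locally closed $P\subset\Hy$, let $S^0_P$ be the sheaf of based sets obtained by extending the constant sheaf $S^0$ on $P$ by the base point.
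Let $\Sph_P$ be its suspension spectrum.
These are functorial for open inclusions and collapses.
We regard an $\A$-valued cosheaf $F$ on $\Hy$ as a colimit-preserving functor on $\Sh(\Hy;\Sp)$, and write $F(P)=F(\Sph_P)$.
If $P'$ is closed in $P$, then $F(P-P')\to F(P)\to F(P')$ is a cofibre sequence.
We obtain a functor
\[
H_F\colon\LC\longrightarrow\A,\qquad H_F(Z)=F(\square Z).
\]

\begin{definition}
A cosheaf $F$ is \textbf{positive} if $F(O)\in\A_{\ge k}$ for all $k\ge0$ and all open $O\subset\Hy_{\ge k}$.
\end{definition}

The same estimate then holds for all locally closed subsets of $\Hy_{\ge k}$.
In particular, $F$ vanishes on locally closed sets which do not meet $R$.
So $F$ factors through $\Sh(R;\Sp)$, and we may regard positive cosheaves as cosheaves on $R$.

\subsection{Cells}
Let $\T$ be $\Open$ or $\Cpt$.
For a partition of $T\in\T$ into non-empty sets $T_1,\dots,T_m\in\T$, the \textbf{cell} $\langle T_1,\dots,T_m\rangle$, of \textbf{length} $m$, consists of those $C\in\square T$ which meet every $T_j$.
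We have a decomposition into open and closed subsets
\begin{equation}\label{eq:decomposition}
\square T=\bigsqcup_{J\subset\{1,\dots,m\}}\langle T_j\rangle_{j\in J}.
\end{equation}
Let $\B$ be the poset of unions of terms of such a decomposition, for varying $T$ and partitions.
It is closed under binary intersections.
Let $\Lat$ be the lattice of finite unions of cells.

Suppose that $\Lambda$ is a finite lattice of open, respectively compact, subsets of $Y$, with $\varnothing\in\Lambda$.
For a set $C$ contained in a member of $\Lambda$, let $\lambda(C)$ be the smallest such member.
For admissible $T\in\Lambda$, let $\langle T\rangle$ be the cell of the finest partition of $T$ in $\Lambda$.

\begin{lemma}\label{lem:hull}
Every member of $\Lambda$ is $\lambda(x)$ for a finite set $x$.
If $N$ is a union of cells formed from members of $\Lambda$, and $C\in N$, then $C\in\langle\lambda(C)\rangle\subset N$.
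\end{lemma}

\begin{proof}
Given $T$, choose a point of $T-T'$ for each $T'\in\Lambda$ which does not contain $T$.
This gives $x$.

By minimality, $C$ meets every part of $\lambda(C)$.
If $C\in\langle T_1,\dots,T_m\rangle$, then each part of $\lambda(C)$ lies in a single $T_j$, and each $T_j$ contains a part.
So $\langle\lambda(C)\rangle\subset\langle T_1,\dots,T_m\rangle$.
\end{proof}

It follows that a member of $\Lat$ is determined by its intersection with $R$.
It also follows that every finite cover of $\square T$ in $\Lat$ is refined by a decomposition \eqref{eq:decomposition}.
Indeed, take $\Lambda$ to contain all the sets involved, and apply the lemma to each union of parts of $T$.

For $T\in\T$, let $\ell(T)$ be the sheaf of based sets on $\Lat$ whose sections over $N$ are the complemented subsets of $N$ in $\Lat$ which are contained in $\square T$.
It is the sheaf represented by $\square T$, with a base point added.
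It is a functor of $T\in\T_*$: the map given by $W$ acts by intersection with $\square W$.
The next lemma is an analogue of Pirashvili's Dold--Kan theorem \cite{pirashvili}.

\begin{lemma}\label{lem:dold-kan}
The objects $\Sigma^\infty\ell(T)$ give an equivalence between the category $\mathcal S$ of spectrum-valued valuations on $\Lat$ and $\Fun(\T_*^\op,\Sp)$.
Hence, for a stable category $\V$ with limits, $G\mapsto\Map_*(\ell(-),G)$ is an equivalence from $\V$-valued valuations on $\Lat$ to $\Fun(\T_*^\op,\V)$.
\end{lemma}

\begin{proof}
The object $\Sigma^\infty\ell(T)$ corepresents evaluation at $\square T$, so it is compact.
These objects generate $\mathcal S$, because cells are summands by \eqref{eq:decomposition}.
So it suffices to show that
\begin{equation}\label{eq:hom}
\Sigma^\infty_+\Hom_{\T_*}(T,T')\longrightarrow(\Sigma^\infty\ell(T'))(\square T)
\end{equation}
is an equivalence.

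We compute on the basis $\B$.
There every finite cover is refined by a disjoint one.
So sheafification is the filtered colimit, over decompositions, of the sums of the values on the pieces.
Thus the target of \eqref{eq:hom} is the colimit, over partitions $(T_j)$ of $T$, of sums of spheres $e_J$ indexed by the sets $J$ with $T_J\subset T'$.
The source is the colimit of sums of spheres indexed by the subsets $T_J\subset T'$.
The map sends $T_J$ to $\sum_{J'\subset J}e_{J'}$.
This matrix is triangular with ones on the diagonal.
\end{proof}

\subsection{Restriction to open sets}
Let $\T=\Open$.
By Lemma \ref{lem:dold-kan} for $\A^\op$, a functor $A\colon\Open_*\to\A$ has a value on every member of $\Lat$, which we also denote by $A$.
Its value on a cell is the corresponding summand of $A(U)$, that is, a cross effect.

\begin{proposition}\label{prop:open}
The functor $F\mapsto H_F|_{\Open_*}$ is an equivalence from positive cosheaves to those Weiss cosheaves on $\Open_*$ whose values on cells of length $m$ lie in $\A_{\ge m}$.
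\end{proposition}

\begin{proof}
The poset $\B$ is a basis of $R$.
So a cosheaf on $R$ is the same as a functor on $\Open_*$ whose values on $\B$ satisfy descent for all sieves which cover in $R$.
This implies Weiss descent, since the sets $\square W$, for $W$ in a Weiss cover of $U$, cover $\square U\cap R$.

Conversely, let $A$ be a Weiss cosheaf.
Let $\V$ be a covering sieve of $O\in\B$, where $O$ is a summand of $\square U$.
For open $W\subset U$, consider
\[
\varphi(W)\colon\colim_{O'\in\V}A(O'\cap\square W)\longrightarrow A(O\cap\square W).
\]
If $O'$ is a summand of $\square U'$, then $A(O'\cap\square W)$ is naturally a retract of $A(U'\cap W)$.
So both sides are Weiss cosheaves in $W$.
The map $\varphi(W)$ is an equivalence when $O\cap\square W$ is a finite disjoint union of members of $\V$.
Such $W$ form a Weiss cover of $U$, as one sees by taking small disjoint neighbourhoods of the points of a finite set.
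So $\varphi(U)$ is an equivalence.

Finally, a member of $\B$ contained in $\Hy_{\ge k}$ is a disjoint union of cells of length at least $k$.
So the two positivity conditions agree.
\end{proof}

\begin{proposition}\label{prop:kan}
For positive $F$, the functor $H_F$ is the left Kan extension of its restriction to $\Open_*$.
\end{proposition}

\begin{proof}
Let $b\colon\mathcal S\to\Sh(R;\Sp)$ be the colimit-preserving functor which takes $\Sigma^\infty\ell(U)$ to $\Sph_{\square U}$.
By Lemma \ref{lem:dold-kan}, we may regard $\Sigma^\infty_+\Hom(-,Z)$ as an object of $\mathcal S$.
We have to show that $b$ takes it to $\Sph_{\square Z}$.

Let $Z$ be closed in an admissible open set $U$.
Let $Q$ be the image of $\Hom(-,U)\to\Hom(-,Z)$.
Every section of $\Hom(-,Z)$ lies in $Q$ on a Weiss cover, and $b$ inverts Weiss covers.
So we may replace $\Hom(-,Z)$ by $Q$.

Let $D\in\mathcal S$ be the colimit of the objects represented by the members of $\B$ contained in $\square U-\square Z$.
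The value of $\Sigma^\infty_+Q$ on a cell $\langle U_1,\dots,U_m\rangle$ is $\bigotimes_j\Sigma^\infty Q(U_j)$.
If the cell lies in $\square U-\square Z$, then some $U_j$ misses $Z$, and this value is zero.
So the map $\Sigma^\infty\ell(U)\to\Sigma^\infty_+Q$ factors uniquely through the cofibre $\Sigma^\infty\ell(U)/D$.

We evaluate on $\square U'$, as in the proof of Lemma \ref{lem:dold-kan}.
For a partition $(U_j)$ of $U'$, the cofibre has the basis $e_J$, where $J$ runs over the sets of indices $j$ such that $U_j$ lies in $U$ and meets $Z$.
By triangularity, the classes of the corresponding subsets $U_J$ form another basis.
They are sent to the distinct elements $U_J\cap Z$ of $Q(U')$, and these exhaust $Q(U')$ as the partition varies.
Hence $\Sigma^\infty\ell(U)/D\simeq\Sigma^\infty_+Q$.

Since $\B$ is a basis, $b(D)=\Sph_{\square U-\square Z}$.
Thus $b(\Sigma^\infty_+Q)$ and $\Sph_{\square Z}$ are both the quotient of $\Sph_{\square U}$ by $\Sph_{\square U-\square Z}$.
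The comparison map is a map under $\Sph_{\square U}$.
Such a map is unique, since $\Sph_{\square Z}$ vanishes on $\square U-\square Z$.
So it is an equivalence.
\end{proof}

\subsection{Restriction to compact sets}
Let $\T=\Cpt$.
We consider the following conditions on a functor $B\colon\Cpt_*^\op\to\A$.
\begin{itemize}
\item[(B0)] For every $K$, we have $B(K)\simeq\colim B(K')$, where $K'$ runs over the admissible compact neighbourhoods of $K$.
\item[(B1)] For every $K$, every $m\ge0$ and all pairwise disjoint relatively open subsets $V_1,\dots,V_m$ of $K$, the total fibre of the cube $I\mapsto B(K-V_I)$ lies in $\A_{\ge m}$.
\end{itemize}

\begin{proposition}\label{prop:compact}
The functor $F\mapsto H_F|_{\Cpt_*^\op}$ is an equivalence from positive cosheaves to functors satisfying \textup{(B0)} and \textup{(B1)}.
\end{proposition}

Call a valuation $G$ on a lattice of compact subsets of $\Hy$ \textbf{positive} if $\Fibre[G(P)\to G(P')]$ lies in $\A_{\ge k}$ whenever $P'\subset P$ and $P-P'\subset\Hy_{\ge k}$.
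By Theorem \ref{thm:lurie}, restriction to compact sets identifies positive cosheaves with positive continuous valuations on the lattice of all compact subsets of $\Hy$.
The difficulty is that cells do not form a basis of $\Hy$.

Write $N\Supset P$ if $N\in\Lat$ contains $P$ in its interior.
Let $\Zc$ be the set of compact $P\subset\Hy$ for which some $N\Supset P$ exists, and which are the intersection of all such $N$.
This is a lattice, closed under codirected intersections.
It contains $\Lat$, as one sees by thickening the sets which form a cell.
It also contains the lattice $\K$ of compact subsets of the spaces $R_k$, since cells form a neighbourhood basis at every point of $R$.
By compactness, the sets $N\Supset P$ form a neighbourhood basis of each $P\in\Zc$.

\begin{lemma}\label{lem:continuity}
Continuous valuations on $\Zc$ correspond, by restriction to $\Lat$ and Lemma \ref{lem:dold-kan}, to functors satisfying \textup{(B0)}.
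The positive ones correspond to those which also satisfy \textup{(B1)}.
\end{lemma}

\begin{proof}
Given a valuation $G$ on $\Lat$, put $G^\dagger(P)=\colim_{N\Supset P}G(N)$ for $P\in\Zc$.
As $N\Supset P$ and $N'\Supset P'$ vary, the sets $N\cup N'$ and $N\cap N'$ form neighbourhood bases of $P\cup P'$ and $P\cap P'$.
So $G^\dagger$ is a valuation, and it is continuous by compactness.
The sets $\square K'$, for compact neighbourhoods $K'$ of $K$, form a neighbourhood basis of $\square K$.
Thus (B0) says that $G^\dagger\to G$ is an equivalence on every $\square K$, and hence on all of $\Lat$.
Conversely, a continuous valuation on $\Zc$ is recovered from its restriction by this formula.
This proves the first statement.

The total fibre in (B1) is the fibre of $G(\square K)\to G(\bigcup_i\square(K-V_i))$.
The difference of these two sets lies in $\Hy_{\ge m}$.
So positivity implies (B1).

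Now assume (B1), and let $N'\subset N$ be members of $\Lat$ with $N-N'\subset\Hy_{\ge k}$.
Let $\Lambda$ be generated by the compact sets which form their cells.
By Lemma \ref{lem:hull}, whether $C$ belongs to $N$ or to $N'$ depends only on $\lambda(C)$.
List the values $K^1,\dots,K^n$ of $\lambda$ on $N-N'$ so that proper subsets come first, and put
\[
N_j=N'\cup\langle K^1\rangle\cup\dots\cup\langle K^j\rangle.
\]
Then $N_n=N$ and $N_j-N_{j-1}=\lambda^{-1}(K^j)$.

Fix $j$, and write $K=K^j$.
Let $K_1,\dots,K_m$ be the maximal proper subsets of $K$ in $\Lambda$.
Then $\lambda^{-1}(K)=\square K-\bigcup_i\square K_i$.
The fibre of a restriction map of a valuation depends only on the difference of the two sets.
So the fibre of $G(N_j)\to G(N_{j-1})$ is the total fibre in (B1) for $V_i=K-K_i$.
These sets are non-empty, and pairwise disjoint by maximality.
Choosing a point in each gives an $m$-element set $x$ with $\lambda(x)=K$.
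So $x\in N-N'$, and $m\ge k$.
Since $\A_{\ge k}$ is closed under extensions, $G$ is positive on $\Lat$.

Finally, let $P'\subset P$ be in $\Zc$, with $P-P'\subset\Hy_{\ge k}$.
For any $N'\Supset P'$, all sufficiently small $N\Supset P$ lie in $N'\cup\Hy_{\ge k}$.
So the fibre of $G(P)\to G(P')$ is a filtered colimit of fibres of maps $G(N\cup N')\to G(N')$, each of which lies in $\A_{\ge k}$.
\end{proof}

\begin{lemma}\label{lem:tower}
Let $\Zc'$ be either $\Zc$ or the lattice of all compact subsets of $\Hy$.
Restriction is an equivalence from positive continuous valuations on $\Zc'$ to those on $\K$.
\end{lemma}

\begin{proof}
The right Kan extension of a valuation $G$ on $\K$ is the valuation $\widehat G(P)=\lim_kG(P\cap R_k)$.
If $G$ is the restriction of a positive valuation on $\Zc'$, then the fibre of $G(P)\to G(P\cap R_k)$ lies in $\A_{\ge k+1}$.
So the fibre of $G(P)\to\widehat G(P)$ lies in $\A_{\ge k+1-d}$ for every $k$, and is zero.

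It remains to show that $\widehat G$ is continuous and positive if $G$ is.
The fibre of $\widehat G(P)\to G(P\cap R_k)$ lies in $\A_{\ge k+1-d}$.
So, for a codirected intersection $P=\bigcap P_\alpha$, the cofibre of $\colim\widehat G(P_\alpha)\to\widehat G(P)$ lies in $\A_{\ge k+1-d}$ for every $k$, and is zero.

Let $P-P'\subset\Hy_{\ge j}$, and put $E_k=\Fibre[G(P\cap R_k)\to G(P'\cap R_k)]\in\A_{\ge j}$.
The fibre of $E_{k+1}\to E_k$ lies in $\A_{\ge k+1}$.
So $\lim E_k$ is an extension of $E_k$ by an object of $\A_{\ge k+1-d}$.
Taking $k$ large shows that it lies in $\A_{\ge j}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compact}]
By Lemma \ref{lem:tower}, restriction from all compact sets to $\Zc$ is an equivalence on positive continuous valuations.
In view of Lemma \ref{lem:continuity}, it only remains to check that $\Map_*(\ell(-),F|_{\Lat})$ agrees with $H_F$ as a functor on $\Cpt_*^\op$.

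A section of $\ell(K)$ over $N$ is a subset which is closed in $\square K$ and open in $N$.
It thus gives a map $F(\square K)\to F(N)$.
These maps assemble to $F(\square K)\to\Map_*(\ell(K),F|_{\Lat})$, naturally in $K\in\Cpt_*^\op$.
This is an equivalence by the Yoneda lemma.
\end{proof}

\section{Koszul duality for factorisation algebras}\label{sec:koszul}\fromzero

\subsection{Symmetric monoidality}
We now display the set $S$ again.
Let $\mathcal P^{(S)}\subset\Fun(\LC^{(S)},\A)$ be the full subcategory of the functors $H_F$, for positive $F$.
By Propositions \ref{prop:open} and \ref{prop:kan}, it is equivalent to the category of positive cosheaves on $\Hy^{(S)}$.
With Proposition \ref{prop:compact}, this shows that restriction to open sets, and restriction to compact sets, are both fully faithful on $\mathcal P^{(S)}$.

\begin{lemma}\label{lem:closure}
The category $\mathcal P^{(S)}$ contains the constant functor $\unit$ and is closed under objectwise tensor products.
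For a based map $f\colon S_+\to S'_+$, composition with $\LC^{(S)}\to\LC^{(S')}$ takes $\mathcal P^{(S')}$ to $\mathcal P^{(S)}$.
\end{lemma}

\begin{proof}
The constant functor comes from the cosheaf with value $\unit$ supported at $\varnothing\in\Hy$.

Let $F$ and $F'$ be positive.
Since $\Hy$ is locally compact, $\Sh(\Hy\times\Hy;\Sp)$ is the tensor square of $\Sh(\Hy;\Sp)$ \cite[Proposition 7.3.3.9]{htt}.
So there is a cosheaf $F\boxtimes F'$ with value $F(P)\otimes F'(P')$ on $P\times P'$.
Restrict it to the open set of pairs with admissible union, and push it forward along the union map.
The inverse image of $\square Z$ is $\square Z\times\square Z$, so the resulting cosheaf gives $H_F\otimes H_{F'}$.
The inverse image of $\Hy_{\ge k}$ is covered by the sets $\Hy_{\ge i}\times\Hy_{\ge j}$ with $i+j=k$.
So the cosheaf is positive.

For the last statement, put $S_0=f^{-1}(S')$.
Let $\iota\colon\Hy^{(S_0)}\to\Hy^{(S)}$ be the open and closed inclusion, and $q\colon\Hy^{(S_0)}\to\Hy^{(S')}$ the union map.
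The map $q$ is a local homeomorphism, and both maps preserve cardinality.
So if $F$ is positive, then so is the cosheaf $F\circ q_!\iota^*$.
Let $Z\in\LC^{(S)}$ have image $Z'\in\LC^{(S')}$.
The slices of $Z$ have disjoint neighbourhoods, so $q$ maps $\iota^{-1}\square Z$ homeomorphically onto $\square Z'$.
This gives $q_!\iota^*S^0_{\square Z}\cong S^0_{\square Z'}$.

Both identifications are natural in $Z$, since they come from isomorphisms of sheaves of based sets whose stalks have at most two elements.
\end{proof}

\begin{proposition}\label{prop:monoidal}
Let $\D$ be $\Open_*$ or $\Cpt_*^\op$.
Restriction is an equivalence from symmetric monoidal functors $\LC\to\A$ whose underlying functor lies in $\mathcal P^{(1)}$, to symmetric monoidal functors $\D\to\A$ whose underlying functor is the restriction of an object of $\mathcal P^{(1)}$.
\end{proposition}

\begin{proof}
Natural transformations are computed by an end \cite[Proposition 5.1]{ghn}.
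Thus
\[
\Fun^\otimes(\LC,\A)=\lim_{S_+\to S'_+}\Fun(\LC^{(S)},\A)^{S'},
\]
where the limit is over the twisted arrow category of $\Fin_*$, and likewise for $\D$.
By Lemma \ref{lem:closure}, the categories $(\mathcal P^{(S)})^{S'}$ form a diagram of full subcategories.
Restriction maps it by a levelwise equivalence onto a diagram of full subcategories for $\D$.
So the limits of these two subdiagrams are equivalent.

Every component of a symmetric monoidal functor is the composite of its underlying functor with a structure map of the source.
By Lemma \ref{lem:closure} again, the two limits are the categories in the statement.
\end{proof}

\subsection{The Poincar\'e and the Verdier theorems}

\begin{definition}\label{def:coalgebra}
An augmented factorisation algebra $A$ is \textbf{positive} if its augmentation ideal $\overline A(U)$ lies in $\A_{\ge1}$ for every $U$.
A \textbf{copositive factorisation coalgebra} is an augmented precoalgebra which satisfies (B0) and (B1).
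We denote the resulting categories by $\Alg_X(\A)_+$ and $\Coalg_X(\A)_+$.
\end{definition}

\begin{theorem}\label{thm:stable}
The Koszul dual of a positive factorisation algebra is naturally a copositive factorisation coalgebra, and
\[
(\;)^+\colon\Alg_X(\A)_+\longrightarrow\Coalg_X(\A)_+
\]
is an equivalence.

The coalgebra $A^+$ determines compatible sheaves $G$ on the spaces $\Ran_{\le k}X$ of possibly empty sets with at most $k$ points.
The stalk of $G$ at $x$ is $\bigotimes_{s\in x}\Fibre[A^+(\{s\})\to\unit]$, and
\[
A^+(K)\simeq\lim_k\Gamma(\Ran_{\le k}K,G),\qquad
A(U)\simeq\lim_k\Gamma_c(\Ran_{\le k}U,G).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:augmentation}, augmented prealgebras and precoalgebras are the symmetric monoidal functors on $\Open_*$ and on $\Cpt_*^\op$ respectively.
The value of a prealgebra on the cell $\langle U_1,\dots,U_m\rangle$ is $\bigotimes_j\overline A(U_j)$.
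So, by Propositions \ref{prop:open} and \ref{prop:compact}, the categories $\Alg_X(\A)_+$ and $\Coalg_X(\A)_+$ are the targets of the two equivalences of Proposition \ref{prop:monoidal}.
By Proposition \ref{prop:kan}, the resulting equivalence between them is $A\mapsto A^+$.

Let $F$ be the cosheaf corresponding to $A$, and let $G$ be its restriction to $\K$.
Lemma \ref{lem:continuity} constructs $G$ from $A^+$ by finite limits and filtered colimits.
A point $x\in R$ is the cell formed by the sets $\{s\}$, $s\in x$, which gives the stalk.
For every $Z$, the map
\[
F(\square Z)\longrightarrow F(\square Z\cap R_k)=\Gamma_c(\Ran_{\le k}Z,G)
\]
has fibre in $\A_{\ge k+1}$.
So $\int_ZA$ is the limit of the targets.
\end{proof}

For compact $X$ we have $A(X)=A^+(X)$.
The first formula then says that the factorisation homology of $A$ is the factorisation cohomology of its Koszul dual, which is the Poincar\'e duality.

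\begin{remark}
Conditions (B0) and (B1) are the mirror images of descent and positivity.
Indeed, an augmented prealgebra is a positive factorisation algebra if and only if it preserves directed unions and the total cofibre of $I\mapsto A(U-D_I)$ lies in $\A_{\ge m}$, for all disjoint closed subsets $D_1,\dots,D_m$ of $U$.
For necessity, this total cofibre is the value of $F$ on a locally closed subset of $\Hy_{\ge m}$.
For sufficiency, repeat the proof of Lemma \ref{lem:weiss} with the filtration in place of connectivity, and take $m=1$, $D_1=U$ for positivity.
\end{remark}

\subsection{Sheaves of Lie algebras}
Fix a field of characteristic $0$, and let $\A$ be the category of chain complexes with an increasing filtration indexed by $\mathbb N$.
For a dg Lie algebra $\mathfrak h$, filter the Chevalley--Eilenberg complex $C_\bullet(\mathfrak h)$ by the subcomplexes $\Sym^{\le r}(\Sigma\mathfrak h)$.
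This gives a symmetric monoidal functor to $\A$, where Lie algebras are given the Cartesian structure \cite[Section 4.4]{matsuoka}.

\begin{theorem}\label{thm:lie}
Let $\mathfrak g$ be any sheaf of dg Lie algebras on $X$.
Then $U\mapsto C_\bullet(\Gamma_c(U,\mathfrak g))$ is a positive factorisation algebra, and $K\mapsto C_\bullet(\mathfrak g(K))$ is a copositive factorisation coalgebra.
They correspond to each other under the equivalence of Theorem \ref{thm:stable}.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:gamma}, $Z\mapsto\Gamma_c(Z,\mathfrak g)$ is a functor from $\LC$ to Lie algebras which takes disjoint unions to products.
It is symmetric monoidal, by (C) applied to its composite with the union functor $\LC^\otimes\to\LC$.
So $H(Z)=C_\bullet(\Gamma_c(Z,\mathfrak g))$ is symmetric monoidal.
By Proposition \ref{prop:monoidal}, it suffices to show that $H\in\mathcal P^{(1)}$.

Let $E(Z)$ be $\Sigma\Gamma_c(Z,\mathfrak g)$, placed in the stages $\ge1$ of the filtration.
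It comes from a positive cosheaf supported on the one-point sets, so $E\in\mathcal P^{(1)}$.
By Propositions \ref{prop:open} and \ref{prop:kan}, $\mathcal P^{(1)}$ is closed under colimits and extensions.
With Lemma \ref{lem:closure}, it therefore contains each $\Sym^rE$.
The functor $H$ is a sequential colimit of iterated extensions of these functors.
\end{proof}

\begin{thebibliography}{99}
\setcounter{enumiv}{-1}

\bibitem{pkd}Ayala, D.; Francis, J., \emph{Poincar\'e/Koszul duality.} Comm. Math. Phys. \textbf{365} (2019), 847--933.

\bibitem{zero}Ayala, D.; Francis, J., \emph{Zero-pointed manifolds.} J. Inst. Math. Jussieu \textbf{20} (2021), 785--858.

\bibitem{aft}Ayala, D.; Francis, J.; Tanaka, H. L., \emph{Structured singular manifolds and factorization homology.} arXiv:1206.5164.

\bibitem{bhs}Barkan, S.; Haugseng, R.; Steinebrunner, J., \emph{Envelopes for algebraic patterns.} arXiv:2208.07183.

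\bibitem{cg}Costello, K.; Gwilliam, O., \emph{Factorization algebras in quantum field theory}, Volumes 1 and 2. Cambridge University Press, 2017 and 2021.

\bibitem{dror}Dror, E., \emph{A generalization of the Whitehead theorem.} Lecture Notes in Math. \textbf{249}, Springer, 1971, 13--22.

\bibitem{fg}Francis, J.; Gaitsgory, D., \emph{Chiral Koszul duality.} Selecta Math. \textbf{18} (2012), 27--87.

\bibitem{gaitsgory}Gaitsgory, D., \emph{The Atiyah--Bott formula for the cohomology of the moduli space of bundles on a curve.} arXiv:1505.02331.

\bibitem{ghn}Gepner, D.; Haugseng, R.; Nikolaus, T., \emph{Lax colimits and free fibrations in $\infty$-categories.} Doc. Math. \textbf{22} (2017), 1225--1266.

\bibitem{ginot}Ginot, G., \emph{Notes on factorization algebras, factorization homology and applications.} arXiv:1307.5213.

\bibitem{goodwillie}Goodwillie, T. G., \emph{Calculus II. Analytic functors.} $K$-Theory \textbf{5} (1992), 295--332.

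\bibitem{hk}Hennion, B.; Kapranov, M., \emph{Gelfand--Fuchs cohomology in algebraic geometry and factorization algebras.} arXiv:1811.05032.

\bibitem{hmr}Hilton, P.; Mislin, G.; Roitberg, J., \emph{Localization of nilpotent groups and spaces.} North-Holland, 1975.

\bibitem{ho}Ho, Q. P., \emph{The Atiyah--Bott formula and connectivity in chiral Koszul duality.} arXiv:1610.00212.

\bibitem{hoyois}Hoyois, M., \emph{A quadratic refinement of the Grothendieck--Lefschetz--Verdier trace formula.} Algebr. Geom. Topol. \textbf{14} (2014), 3603--3658.

\bibitem{knudsen}Knudsen, B., \emph{Higher enveloping algebras.} Geom. Topol. \textbf{22} (2018), 4013--4066.

\bibitem{htt}Lurie, J., \emph{Higher Topos Theory.} Annals of Mathematics Studies \textbf{170}, Princeton University Press, 2009.

\bibitem{ha}Lurie, J., \emph{Higher Algebra.} Version of September 2017.

\bibitem{matsuoka}Matsuoka, T., \emph{Koszul duality for locally constant factorization algebras.} arXiv:1409.6945.

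\bibitem{nariman}Nariman, S., \emph{Thurston's fragmentation and c-principles.} arXiv:2011.04156.

\bibitem{pirashvili}Pirashvili, T., \emph{Dold--Kan type theorem for $\Gamma$-groups.} Math. Ann. \textbf{318} (2000), 277--298.

\bibitem{thurston}Thurston, W., \emph{Foliations and groups of diffeomorphisms.} Bull. Amer. Math. Soc. \textbf{80} (1974), 304--307.

\bibitem{weiss}Weiss, M., \emph{Embeddings from the point of view of immersion theory: Part I.} Geom. Topol. \textbf{3} (1999), 67--101.

\end{thebibliography}
\end{document}
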